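\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\newtheorem{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{theoremo}{Olver's Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\begin{document}
\title{The asymptotically sharp bound for critical points of the multiple Green function on a torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Green function of a torus has at most one pair of critical points besides
the half-periods. Z.~Chen and C.-S.~Lin recently proved that the multiple Green
function $G_n$ has at most $n$ pairs of non-trivial critical points, and left open
whether this is optimal for $n\geq 4$. We show that the number of pairs is at
most $n/2+O(n^{1-c})$, uniformly in the torus, and that the factor $1/2$ is
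best possible. We also determine the limit of this number divided by $n$ for every
fixed torus.
\end{abstract}

\section{Introduction}

Let $G$ be the Green function of a flat torus $T=\C/\Lambda$, so that
$-\Delta G=\delta_0-1/|T|$. The three half-periods are critical points of $G$.
Lin and Wang \cite{LW} proved that there is at most one further pair.
Bergweiler and Eremenko \cite{BE} derived this from anti-holomorphic dynamics and
gave a criterion for the pair to exist.

This is the case $n=1$ of a problem about the multiple Green function
\[
G_n(z_1,\dots,z_n)=\sum_{j<k}G(z_j-z_k)-n\sum_{j=1}^nG(z_j)
\]
of Chai, Lin and Wang \cite{CLW}, defined on unordered $n$-tuples of
distinct non-zero points of $T$. A critical point is \emph{trivial} if it is
invariant under $z\mapsto-z$. There are at most $2n+1$ trivial critical points,
with equality for generic $T$. The others come in pairs, and we denote the number
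of pairs by $m_n(T)$. By \cite{CLW}, this is also the number of one-parameter
families of solutions of $\Delta u+e^u=8\pi n\delta_0$ on $T$, and the number of
$B\in\C$ for which the Lam\'e equation
\begin{equation}\label{lame}
y''=\bigl(n(n+1)\wp(z)+B\bigr)y
\end{equation}
has unitary monodromy.

Eremenko \cite{E} showed that $m_n(T)$ is finite, and Chen and Lin \cite{CL1}
showed that it vanishes for rectangular tori. The best general result is the
recent theorem of Chen and Lin \cite{CL2} that $m_n(T)\leq n$. Thus $G_n$ has at
most $4n+1$ critical points, which for $n=1$ is the bound of \cite{LW,BE}. They
show that $m_n(T)=n$ occurs for $n=2,3$, and state the optimality for $n\geq4$ as
an open problem. We prove that for large $n$ this bound is too big by a factor~$2$.

\begin{theorem}\label{t1}
There are absolute constants $c>0$ and $C$ such that
\[
m_n(T)\leq \frac n2+Cn^{1-c}
\]
for every torus $T$ and every $n\geq1$.
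\end{theorem}

To state the second result, write $\wp'^2=4P(\wp)$ with
$P(x)=(x-e_1)(x-e_2)(x-e_3)$, and let $K$ be the closed triangle with vertices
$e_j$. It is degenerate exactly when $T$ is rectangular. Otherwise it is
isosceles exactly when $T$ is rhombic, and equilateral exactly when $T$ is
hexagonal. For $b$ in the interior of $K$, let
\[
h(x)=\sqrt{\frac{x-b}{P(x)}}\sim\frac1x\quad(x\to\infty),
\]
defined outside the three segments $[b,e_j]$. Let $J_j(b)$ be the contribution of
the two sides of $[b,e_j]$ to $\frac1{2\pi i}\oint h\,dx=1$. There is a unique
point $b_0$ where all $J_j$ are real (Lemma~\ref{arcs}). The numbers
$\mu_j=J_j(b_0)$ are positive and have sum~$1$.

\begin{theorem}\label{t2}
For every torus $T$,
\[
\lim_{n\to\infty}\frac{m_n(T)}n=
\begin{cases}
0&\text{if $K$ is degenerate or has three different sides,}\\
\mu_j/2&\text{if $K$ is isosceles with apex $e_j$, not equilateral,}\\
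1/2&\text{if $K$ is equilateral.}
\end{cases}
\]
\end{theorem}

\begin{corollary}
As $n\to\infty$, we have $\max_Tm_n(T)\sim n/2$, and the largest possible number of
critical points of $G_n$ is asymptotic to $3n$.
\end{corollary}

The proofs start from a degree count, as in \cite{BE,CL2}. In that count every trivial critical
point of negative sign lowers the bound $n$ by one. The trivial critical
points correspond to the zeros of the spectral polynomial of \eqref{lame}. After
rescaling, these zeros accumulate on three arcs joining the $e_j$ to $b_0$. The arcs were
found by Shapiro, Takemura and Tater \cite{STT}; see \cite{BS} for rectangular
tori. Along the arcs, most zeros form exponentially close pairs. We show that
a pair contains a zero of negative sign unless a certain phase is very close to a
half-integer, and that this cannot happen for two consecutive pairs. The estimates
have to be uniform as $K$ degenerates, so we derive them directly from the following
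form of the Liouville--Green approximation \cite[Ch.~6, Theorem~11.1]{O}.

\begin{theoremo}
Consider $W''=(N^2+\psi)W$, where $N>0$ and $\psi$ is analytic, along a path in the
$\xi$-plane on which $\re\xi$ increases from $-\infty$. Suppose that
$V(\xi)=\int^\xi|\psi||d\xi|$ is finite. Then there is a solution with
\[
W=e^{N\xi}(1+\epsilon_1),\quad W'=Ne^{N\xi}(1+\epsilon_2),\quad
|\epsilon_1|,|\epsilon_2|\leq2\bigl(e^{V(\xi)/N}-1\bigr).
\]
\end{theoremo}

\section{Proof of Theorem~\ref{t1}}

Let $\omega_1,\omega_2,\omega_3$ be periods with sum $0$, any two of which generate
$\Lambda$, with $\wp(\omega_j/2)=e_j$. A specific choice will be made later.
Equation \eqref{lame} has solutions
\[
u=z^{-n}(1+O(z^2)),\qquad v=z^{n+1}(1+O(z^2)),
\]
each even or odd, meromorphic in $z\in\C$ and entire in $B$. Their Wronskian is
$2n+1$. We use the following facts; see \cite[Theorem~0.7]{CLW} and
\cite[\S2]{CL2}.

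There is a polynomial $Q$ of degree $2n+1$ such that, at each point $(B,w)$ of the
curve $X\colon w^2=Q(B)$, the solutions $y_\pm=u\pm wv$ satisfy
\[
y_\pm(z+\omega_j)=\lambda_j^{\pm1}y_\pm(z),\qquad\lambda_1\lambda_2\lambda_3=1 .
\]
The elliptic function $\Phi=y_+y_-$ is a polynomial of degree $n$ in $B$ whose
leading coefficient does not depend on $z$. The zeros of $Q$ correspond to the
trivial critical points, and they are simple for generic $T$. Finally, $m_n(T)$ is
the number of $B$ with $Q(B)\neq0$ and $|\lambda_1|=|\lambda_2|=1$.

Let $r_j(B)$ be the coefficient of $u(z)$ in $v(z+\omega_j)$. Expressing $v$ by
$y_\pm$, and evaluating the Wronskian of $v(z+\omega_j)$ and $v(z)$ at
$z=-\omega_j/2$, we obtain
\begin{equation}\label{r}
wr_j=\frac{\lambda_j-\lambda_j^{-1}}2,\qquad
r_j=\frac{2(-1)^n}{2n+1}\,v\Bigl(\frac{\omega_j}2\Bigr)v'\Bigl(\frac{\omega_j}2\Bigr).
\end{equation}
The functions $r_1$ and $r_2$ have no common zero, since at such a zero $v^2$ would be
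an entire elliptic function vanishing at $0$. The relation
$\lambda_1\lambda_2\lambda_3=1$ gives
\begin{equation}\label{heron}
\prod_{\pm,\pm}(r_1\pm r_2\pm r_3)=4Q\,r_1^2r_2^2r_3^2 .
\end{equation}

Consider the map $\phi=(\log|\lambda_1|,\log|\lambda_2|)\colon X\to\R^2$. Put
$\theta_j=\log\lambda_j$. The \emph{sign} of a zero of $\phi$ at a smooth point of $X$ is the sign of
\[
\im\bigl(\overline{\theta_1'}\theta_2'\bigr)\big/\im(\overline{\omega_1}\omega_2),
\]
with derivatives taken in a local coordinate. This is the sign of the Jacobian
of $\phi$, relative to that of the linear map $k\mapsto(\re\omega_1k,\re\omega_2k)$.
Zeros of $Q$ are zeros of $\phi$. Let $\nu$ be the number of simple zeros of $Q$
with negative sign.

The first lemma is essentially due to Chen and Lin \cite{CL2}, as is the use of
finite parts of integrals in its proof. We include a proof because we need the
lemma in terms of $\phi$ rather than the Hessian of $G_n$.

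\begin{lemma}\label{degree}
Every zero of $\phi$ with $w\neq0$ is non-degenerate and negative. Moreover,
$m_n(T)\leq n-\nu$.
\end{lemma}

\begin{proof}
We may assume that $\im(\overline{\omega_1}\omega_2)>0$. The Wronskian of $y_-$ and
$\partial y_+/\partial B$ has $z$-derivative $\Phi$. Its increment over a period yields
\begin{equation}\label{dtheta}
\frac{d\theta_j}{dB}=\frac{\Pi_j}{(4n+2)w},\qquad\Pi_j=\int_z^{z+\omega_j}\Phi\,dz .
\end{equation}

Suppose that $\phi=0$ and $w\neq0$. Let $g$ be one of $y_+^2$, $y_-^2$, $\Phi$. Since
$u^2$ and $v^2$ are even and $uv$ is regular at $0$, the function $g$ has a meromorphic primitive
$H$, with Laurent series $\sum H_kz^k$. For $g=y_\pm^2$ we have
$H(z+\omega_j)=\lambda_j^{\pm2}H(z)+c_j$. These two affine maps commute, and by
\eqref{r} they are not both translations. So they have a common fixed point, and we
can choose $H$ with $c_1=c_2=0$. Stokes' formula for $\overline H\,dH$ gives
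\[
\int_{T\setminus\{|z|<\epsilon\}}|g|^2=A(g)-\pi\sum_{k\neq0}k|H_k|^2\epsilon^{2k},
\]
where $A(y_\pm^2)=0$ and $A(\Phi)=\im(\overline{\Pi_1}\Pi_2)$. Now
$|y_+|^2-|y_-|^2=4\re(\overline uwv)$ is bounded on $T$ and not identically zero.
Integrating its square and letting $\epsilon\to0$, we find
\[
0<\int_T\bigl(|y_+|^2-|y_-|^2\bigr)^2=-2\im(\overline{\Pi_1}\Pi_2).
\]
With \eqref{dtheta}, this proves the first statement.

Non-degenerate zeros persist with their signs when $\Lambda$ is slightly changed.
For the second statement we may therefore assume that all zeros of $Q$ are simple. The
curve $X$ has one end, with coordinate $\sqrt B$, and there \eqref{dtheta} gives
$\log|\lambda_j|=\re(\gamma\omega_j\sqrt B)+O(1)$ with a constant $\gamma\neq0$. Hence $\phi$ is
proper and has degree $1$ in our sign convention. Its zero set is compact and real
analytic, and all but finitely many of its points are isolated, so it is finite.

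At a zero of $Q$ we have $\lambda_j=\varepsilon_j\in\{\pm1\}$ and $w$ is a local
coordinate. By \eqref{r},
\begin{equation}\label{branch}
d\theta_j/dw=\varepsilon_jr_j,\qquad
\varepsilon_1r_1+\varepsilon_2r_2+\varepsilon_3r_3=0 .
\end{equation}
Thus $d\phi\neq0$ there, so the local degree is $0$ or $\pm1$. Adding the local degrees, we get
$1\leq(2n+1-\nu)-\nu-2m_n(T)$.
\end{proof}

Put $\sigma=r_2/r_3$ and $\rho=r_1/r_3$. Suppose that $r_1r_2r_3\neq0$ at $B$, and that $B$ is a simple
solution of
\begin{equation}\label{pair}
\sigma-\eta=\varepsilon\rho,\qquad\text{where }\eta,\varepsilon\in\{\pm1\}.
\end{equation}
Two factors on the left of \eqref{heron} cannot vanish at $B$, because then some
$r_j$ would vanish. So $B$ is a simple zero of $Q$, and
$(\varepsilon_1,\varepsilon_2,\varepsilon_3)=\pm(-\varepsilon,1,-\eta)$ in
\eqref{branch}. By \eqref{branch},
$\im(\overline{\theta_1'}\theta_2')=\im(\overline{\theta_3'}\theta_1')$. Therefore
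the sign of $B$ is the sign of
\begin{equation}\label{sign}
\varepsilon\eta\,\im\rho\big/\im(\overline{\omega_1}\omega_2).
\end{equation}

Our aim is to find about $n/2$ negative zeros. By \cite{CL1} we may assume that $K$
is non-degenerate. We scale $\Lambda$ so that $K$ has diameter $1$, and label the
vertices counterclockwise. Let $A_j$ be the angle at $e_j$ and $a_j$ the length of
the opposite side. Statements made for one index hold for the others by cyclic permutation.

Let $g_1(x)=\sqrt{(x-e_2)(x-e_3)}\sim x$ outside $[e_2,e_3]$. With
$x=e_1+s(b-e_1)$ we have
\begin{equation}\label{J}
J_1(b)=\frac{e_1-b}\pi\int_0^1\sqrt{\frac{1-s}s}\,\frac{ds}{g_1(x)},\qquad
J_1'(b)=-\frac1{2\pi}\int_0^1\frac{ds}{\sqrt{s(1-s)}\,g_1(x)} .
\end{equation}
The $J_j$ are continuous on $K$ and invariant under complex affine changes of $x$.
Deforming the side $[e_2,e_3]$ onto $[e_2,b]\cup[b,e_3]$ gives
\begin{equation}\label{side}
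\int_{e_2}^{e_3}h\,dx=\pi i(J_2+J_3)=\pi i(1-J_1).
\end{equation}

The second integral in \eqref{J} is a complete elliptic integral. With
$F={}_2F_1(\frac12,\frac12;1;\cdot)$,
\begin{equation}\label{F}
J_1'=\pm\frac{F(\kappa)}{2\sqrt{(e_1-e_2)(b-e_3)}},\qquad
\kappa=\frac{(b-e_1)(e_2-e_3)}{(b-e_3)(e_2-e_1)} .
\end{equation}
Here $\im\kappa>0$ on $K$, except at the vertices. Interchanging the indices $1$ and $2$ replaces
$\kappa$ by $1-\kappa$, so that
\[
\tau:=-J_2'/J_1'=iF(1-\kappa)/F(\kappa).
\]
The sign is determined by continuity from the centre of an equilateral triangle, where
$\tau=e^{i\pi/3}$. As a function of $\kappa$, this is the classical conformal map of the
upper half-plane onto
$\{\im\tau>0,\ 0<\re\tau<1,\ |\tau-\frac12|>\frac12\}$. It sends the negative axis to
the line $\re\tau=1$. By the maximum principle,
\[
\pi\re\tau\geq\arg\kappa=\angle e_2e_1b+\angle e_2e_3b .
\]
As $K$ has diameter $1$, these two angles are at least the distances from $b$ to
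the lines $e_2e_1$ and $e_2e_3$. The sum of these distances is at least
$|b-e_2|\sin A_2$. The same argument applies to $1-\tau=-J_3'/J_1'$ after a reflection. Thus
\begin{equation}\label{retau}
\pi\re\tau\geq|b-e_2|\sin A_2,\qquad\pi(1-\re\tau)\geq|b-e_3|\sin A_3 .
\end{equation}

The arcs in the next lemma are those of \cite{STT}.

\begin{lemma}\label{arcs}
There is a unique $b_0\in K$ where all $J_j$ are real, and there are arcs
$\Gamma_j\subset K$ from $e_j$ to $b_0$ along which $J_j$ increases from $0$ to
$\mu_j>0$. For $\{j,k,l\}=\{1,2,3\}$,
\begin{equation}\label{bounds}
0\leq\re J_j\leq1-\frac{A_j}\pi\ \text{ on }\Gamma_1\cup\Gamma_2\cup\Gamma_3,
\qquad\mu_j^2\leq2\min(a_k,a_l).
\end{equation}
\end{lemma}

\begin{proof}
Use the affine coordinate in which $e_2=-1$ and $e_3=1$. On $K$ we have
$(\pi-A_3)/2\leq\arg g_1\leq(\pi+A_2)/2$. So \eqref{J} shows that $\im J_1'>0$, and
that $\re J_1>0$ for $b\neq e_1$. It also shows that $\im J_1<0$ on $(e_1,e_2]$ and
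$\im J_1>0$ on $(e_1,e_3]$. Hence each horizontal cross-section of $K$ contains
exactly one zero of $\im J_1$. These zeros form an arc from $e_1$ to the opposite open side, along which
$J_1$ increases. The corresponding arc from $e_2$ must cross it, at a point $b_0$,
and there $J_3=1-J_1-J_2$ is real too. With $t=J_1$ as parameter on the first arc,
\begin{equation}\label{dJ}
dJ_2/dt=-\tau,\qquad dJ_3/dt=\tau-1 .
\end{equation}
Since $\im\tau>0$, the point $b_0$ is unique. Since $0<\re\tau<1$, we see that for
$j\neq k$ the function $\re J_j$ decreases along $\Gamma_k$ from $\re J_j(e_k)$ to $\mu_j$.

Write $e_1=\cosh(\ell+i\theta)$ with $\ell>0$ and $0<\theta<\pi$. Then
$\cos\theta=(a_3-a_2)/a_1$. By \eqref{side} for the side $[e_1,e_2]$, we have
$\pi iJ_2(e_1)=\int_{e_1}^{e_2}dx/g_1=i(\pi-\theta)-\ell$. By symmetry it follows that
$0<\re J_j(e_k)<1$ and
\[
\sin^2\Bigl(\frac\pi2\re J_j(e_k)\Bigr)=\frac{a_k+a_l-a_j}{2a_k}
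\leq\min\Bigl(\cos^2\frac{A_j}2,\ \frac{a_l}{a_k}\Bigr).
\]
This gives \eqref{bounds}, because $\max(a_k,a_l)\geq1/2$.
\end{proof}

From now on $N=n+\frac12$ is large and $N^{-c_0}\leq\delta\leq\delta_1$, where $c_0$
and $\delta_1$ are small absolute constants. The letter $C$ denotes various absolute
constants, and $O_\delta(Y)$ denotes a quantity of modulus at most $\delta^{-C}Y$.
Finitely many such exponents occur, and none depends on $c_0$. We choose $c_0$ so that
all the factors $\delta^{-C}$ below are at most $N^{1/10}$.

Let $K_\delta$ be the set of points of $K$ at distance at least $\delta$ from the
vertices, and let $\Omega$ be its $\delta/2$-neighbourhood. The $J_j$ continue analytically to
$\Omega$. Fix an endpoint $e_*$ of the shortest side of $K$, and put
\[
B=-N^2b+e_*/4 .
\]
Then the coefficient in \eqref{lame} equals $N^2(\wp-b)-(\wp-e_*)/4$.

Let $R_j$ be the ray from $e_j$ opposite to the bisector of the angle of $K$ at $e_j$. The
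preimages of the three rays under $\wp$ are closed curves on $T$ which meet only at $0$,
transversally. Their periods, with suitable signs, are our choice of
$\omega_1,\omega_2,\omega_3$. Thus $R_j$ lifts to an arc from $0$ to $\omega_j/2$.

\begin{lemma}\label{wkb}
For $b\in\Omega$,
\[
\sigma=\pm i\,e^{-\pi i(NJ_1+E_1)},\qquad\rho=\pm i\,e^{\pi i(NJ_2+E_2)},
\]
where $E_1$ and $E_2$ are holomorphic and $O_\delta(1/N)$, and the signs are locally constant.
\end{lemma}

\begin{proof}
Put $x=\wp(z)$ and $p=x-b$. On the lift of $R_j$ define $\xi$ by
$d\xi=\sqrt p\,dz=-\frac12h\,dx$ and $\xi=\log z+o(1)$ as $z\to0$. The substitution
$y=p^{-1/4}W(\xi)$ turns \eqref{lame} into $W''=(N^2+\psi)W$, where
\begin{equation}\label{psi}
\psi=-\frac{x-e_*}{4(x-b)}+\frac{P'(x)}{2(x-b)^2}-\frac{5P(x)}{4(x-b)^3}.
\end{equation}

After a rotation, the ray is $x=e_j+s$, $s\geq0$. The other two vertices satisfy
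$\arg(x-e_k)=\alpha$ and $\arg(x-e_l)=-\beta$ with $0\leq\alpha,\beta\leq\pi/2$. For
$b\in K_\delta$ we have $-\beta\leq\arg(x-b)\leq\alpha$ and
$|x-b|\geq\max(s,\delta)$. Hence $-\alpha\leq\arg h^2\leq\beta$. Moving $b$ by less than $\delta/2$
changes this argument by at most $\pi/6$. So $\re h>0$ for all $b\in\Omega$, and
$\re\xi$ increases as $x$ runs from $\infty$ to $e_j$.

For $s\geq1$ we have $|\psi\,d\xi|=O_\delta(s^{-2})\,ds$, since the limits at infinity of the three
terms in \eqref{psi} have sum $0$. For $s\leq1$ we claim that
\[
|x-e_*|+|P'(x)|+|P(x)|\leq C\sqrt{|P(x)|/s}.
\]
If $e_j$ is an endpoint of the shortest side, of length $a$, then the left side is at
most $C(s+a)$, while $|P|\geq s(s+a)/C$. On the third ray $|P|\geq s/C$. This proves the
claim, which gives $|\psi\,d\xi|=O_\delta(s^{-1/2})\,ds$. Altogether,
$\int|\psi||d\xi|=O_\delta(1)$.

Olver's theorem yields a solution $p^{-1/4}W\sim z^{n+1}$, which must be $v$. Since
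$dp/dz=0$ at $\omega_j/2$, we obtain
\[
v(\omega_j/2)\,v'(\omega_j/2)=Ne^{2N\xi_j}\bigl(1+O_\delta(1/N)\bigr),
\]
where $\xi_j$ is the value of $\xi$ at $\omega_j/2$. For $b$ inside $K$, the function $e^{2\xi}$ is a
single-valued function of $x$ outside $K$. So \eqref{side} gives
\[
2(\xi_3-\xi_2)\equiv-\pi i(1-J_1),\qquad2(\xi_1-\xi_3)\equiv-\pi i(1-J_2)\pmod{2\pi i}.
\]
These relations extend to $\Omega$ by analytic continuation. As $e^{\pi iN}=\pm i$, the lemma
follows from \eqref{r}.
\end{proof}

We call $\Gamma_j$ \emph{admissible} if both sides of $K$ at $e_j$ have length at
least $\delta^{1/5}$. If $\Gamma_j$ is not admissible, then
$\mu_j\leq2\delta^{1/10}$ by \eqref{bounds}. Suppose that $\Gamma_1$ is admissible,
and parametrize it as $b=b(t)$, where $t=J_1\in[0,\mu_1]$.

We have $|1-\kappa|\geq\delta^{1/5}|b-e_2|$ and
$|F(\kappa)|\leq C\max(1,|1-\kappa|^{-1/4})$. Hence \eqref{F} gives
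\[
|J_1'(b)|\leq C\delta^{-3/20}|b-e_2|^{-1/4}|b-e_3|^{-1/2}\quad\text{on }K .
\]
So the oscillation of $J_1$ on the part of $K$ within distance $\delta$ of a vertex is at most
$C\delta^{1/10}$. Consequently there is a union $I$ of at most four closed intervals, of total length at least
$\mu_1-C\delta^{1/10}$, such that for $t\in I$ the interval $[t-\delta,t+\delta]$ lies
in $[0,\mu_1]$ and is mapped by $b$ into $K_\delta$.

Put $L=1+\log(1/a_1)$. On $K_\delta$, the numbers $|\kappa|/a_1$ and $|1-\kappa|$ lie
between $\delta^C$ and $\delta^{-C}$. The function $F$ has no zeros, and its behaviour at
$0$, $1$ and $\infty$ shows that on $K_\delta$
\begin{equation}\label{size}
\delta^C\leq|J_1'|\leq\delta^{-C},\qquad\delta^CL\leq\im\tau\leq|\tau|\leq\delta^{-C}L .
\end{equation}
The upper bounds persist in $\Omega$, because passing to $\Omega$ changes $\log\kappa$ and
$\log(1-\kappa)$ by bounded amounts. Thus $b(t)$ continues as a local inverse of $J_1$
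to the complex $\delta^C$-neighbourhood $U$ of $I$, with values in $\Omega$. We regard
all functions of $b$ as functions of $t\in U$. We use Cauchy's estimates in $U$,
increasing $C$ if necessary. By \eqref{dJ} and \eqref{size},
\begin{equation}\label{imJ}
\im J_2(t)=\int_t^{\mu_1}\im\tau\,dt\geq\delta^CL\qquad(t\in I).
\end{equation}

Let $t_k=(k+\frac12)/N$ for $k\in\Z$.

\begin{lemma}\label{pairs}
For each $t_k\in I$ there is $\eta\in\{\pm1\}$ such that \eqref{pair} has, for each
$\varepsilon=\pm1$, exactly one solution $t_k^\varepsilon$ in the disk
$|t-t_k|\leq1/(4N)$, and this solution is simple. Moreover,
\begin{equation}\label{phase}
\rho(t_k^\varepsilon)=\pm i\exp\pi i\bigl(NJ_2(t_k)+D(t_k)+O_\delta(N^{-2})\bigr),
\end{equation}
where the sign does not depend on $\varepsilon$, and $D$ is holomorphic in $U$ with
$D=O_\delta(N^{-1/2})$.
\end{lemma}

\begin{proof}
In the disk, Lemma~\ref{wkb} together with \eqref{dJ}, \eqref{size} and \eqref{imJ} gives
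\begin{equation}\label{disk}
\sigma=\eta\exp\bigl(-\pi i(N(t-t_k)+E_1)\bigr),\qquad0<|\rho|\leq e^{-L\sqrt N},
\end{equation}
with $\eta=\pm1$. The first statement follows from Rouch\'e's theorem.

Suppose first that $L\leq\sqrt N$. Define a holomorphic function
$\hat t(t)=t+O_\delta(N^{-2})$ by $N\hat t+E_1(\hat t)=Nt$. Then $\hat t(t_k)$ is the
only solution of $\sigma=\eta$ in the disk, and
$t_k^\varepsilon-\hat t(t_k)=O_\delta(e^{-L\sqrt N})$. As $dJ_2/dt=O_\delta(L)$, we obtain
\eqref{phase} with
\[
D(t)=NJ_2(\hat t)-NJ_2(t)+E_2(\hat t)=O_\delta(L/N).
\]

Suppose now that $L>\sqrt N$. Then $a_1=e^{1-L}$ is very small, and we need a more accurate location of
$t_k^\varepsilon$. On the side $[e_2,e_3]$ we have $\psi=O_\delta(a_1)$ by \eqref{psi}.
The path
\[
x=\tfrac12(e_2+e_3)+\tfrac12(e_2-e_3)\cos\theta,\qquad0\leq\theta\leq2\pi,
\]
lifts to a closed curve on $T$. Along it
$d\xi=\pm\frac i2\sqrt{(x-b)/(x-e_1)}\,d\theta$, and the square root is constant up to
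$O_\delta(a_1)$. By \eqref{side}, the total increment of $\xi$ is $\pm\pi i(1-t)$, and so
\[
\xi=\mathrm{const}\pm\tfrac i2(1-t)\theta+O_\delta(a_1).
\]
For $t$ in the disk, the oscillation of $N\re\xi$ along the curve is therefore bounded. The
factor $p^{-1/4}$ returns to its initial value. Variation of constants in
$W''=(N^2+\psi)W$ now shows that the monodromy along this curve has trace
\[
2\cos\pi N(1-t)+O_\delta(a_1).
\]
Since $t_k^\varepsilon$ is a zero of $Q$, the trace there is $\pm2$. As
$N(1-t_k)=n-k$ is an integer, we conclude that $t_k^\varepsilon-t_k=O_\delta(\sqrt{a_1})$. Finally
$NL\sqrt{a_1}\leq N^{-2}$, so \eqref{phase} holds with $D=E_2$.
\end{proof}

Both points $t_k^{\pm1}$ correspond to simple zeros of $Q$. We call $k$ \emph{good} if at
least one of these zeros is negative, and \emph{bad} otherwise. By \eqref{sign}, the index $k$ is good
if $\im\rho$ has the same non-zero sign at the two points. Put $f=\re J_2$. It follows from
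\eqref{phase} that for a bad index $k$
\begin{equation}\label{bad}
\operatorname{dist}\bigl(Nf(t_k)+\re D(t_k),\ \Z+\tfrac12\bigr)=O_\delta(N^{-2}).
\end{equation}

\begin{lemma}\label{consecutive}
If $[t_k,t_{k+1}]\subset I$, then $k$ and $k+1$ are not both bad.
\end{lemma}

\begin{proof}
Suppose first that $A_j\geq\pi-N^{-5/4}$ for some $j$. Then
$0\leq N\re J_j\leq N^{-1/4}$ on $\Gamma_1$, by \eqref{bounds}. The case $j=1$ is impossible,
since $Nt_k\geq\frac12$. At $t_k$ we have $N\re J_2+N\re J_3=n-k$. So for $j=2$ and for $j=3$,
the number $Nf(t_k)$ is within $N^{-1/4}$ of an integer. Thus \eqref{bad} fails and $k$ is good.

Otherwise the largest angle of $K$ has sine at least $\frac12N^{-5/4}$. Since $\Gamma_1$ is
admissible, the law of sines shows that $\sin A_2$ and $\sin A_3$ are at least
$\delta^CN^{-5/4}$. By \eqref{dJ} and \eqref{retau}, the number
\[
Nf(t_k)-Nf(t_{k+1})=N\int_{t_k}^{t_{k+1}}\re\tau\,dt
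\]
lies between $\delta^CN^{-5/4}$ and $1-\delta^CN^{-5/4}$. On the other hand,
$D(t_{k+1})-D(t_k)=O_\delta(N^{-3/2})$ by Cauchy's estimate. If both indices were bad,
\eqref{bad} would put this number within $O_\delta(N^{-3/2})$ of an integer. This
contradicts our choice of $c_0$.
\end{proof}

By Lemma~\ref{consecutive}, an admissible arc $\Gamma_j$ has at least
$\frac12N(\mu_j-C\delta^{1/10})-C$ good indices. Different indices on $\Gamma_j$ give
different zeros of $Q$, as $J_j$ takes different values at them. Different arcs also give
different zeros: by \eqref{disk}, at the zeros coming from $\Gamma_j$ the number $|r_j|$ is much smaller than
the other two $|r_l|$. Since $\mu_1+\mu_2+\mu_3=1$, we obtain
\[
\nu\geq\frac N2-CN\delta^{1/10}-C .
\]
Take $\delta=N^{-c_0}$. Lemma~\ref{degree} gives Theorem~\ref{t1} with $c=c_0/10$ for large
$n$. The remaining $n$ are covered by increasing $C$, since $m_n(T)\leq n$.
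\qed

\section{Proof of Theorem~\ref{t2}}

For degenerate $K$ the result follows from \cite{CL1}. Fix a torus with non-degenerate
$K$, and fix $\delta$ so small that all three arcs are admissible. We let
$n\to\infty$. Then $L$ is constant, so the first case in the proof of Lemma~\ref{pairs}
applies. By \eqref{bad}, for a bad index $k$ the number $Nf(t_k)$ is within $o(1)$ of $\Z+\frac12$.

\begin{lemma}\label{scalene}
If $a_2\neq a_3$, then $\Gamma_1$ has only $o(n)$ bad indices.
\end{lemma}

\begin{proof}
Put $\alpha=1/(e_1-e_2)$, $\beta=1/(e_1-e_3)$ and $\zeta=b-e_1$. By \eqref{J} and
\eqref{F},
\[
t=-\frac{\sqrt{\alpha\beta}}2\,\zeta\Bigl(1-\frac{\alpha+\beta}8\zeta+O(\zeta^2)\Bigr),
\qquad\kappa=\frac{(\beta-\alpha)\zeta}{1+\beta\zeta}.
\]
The classical expansion $\pi i\tau=\log(\kappa/16)+\kappa/2+O(\kappa^2)$ then gives
\[
\pi i\tau=\log t+\mathrm{const}+\frac34\Bigl(q+\frac1q\Bigr)t+O(t^2),\qquad q^2=\frac\alpha\beta .
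\]
Here $q$ is not real because $K$ is non-degenerate, and $|q|\neq1$ because $a_2\neq a_3$. So
$q+1/q$ is not real, and $f'=-\re\tau$ is not constant. Thus the analytic function
$f''$ has finitely many zeros in $I$.

On a closed subinterval without such zeros, van der Corput's second derivative test
\cite[Theorem~5.9]{Ti} gives $\sum_ke^{2\pi i\ell Nf(t_k)}=O(\sqrt N)$ for each fixed integer
$\ell\neq0$. By Weyl's criterion, the numbers $Nf(t_k)$ become equidistributed modulo $1$. Hence
only $o(n)$ of them are within $o(1)$ of $\Z+\frac12$.
\end{proof}

\begin{lemma}\label{isosceles}
Let $a_2=a_3$, let $n$ be large and let $t_k\in I$. If $n-k$ is even, then $k$ is good. If
$n-k$ is odd, then \eqref{lame} has unitary monodromy for the value $B_k$ of $B$
corresponding to $\hat t(t_k)$.
\end{lemma}

\begin{proof}
Rotate $\Lambda$ so that $e_1$ is real and $e_3=\overline{e_2}$. Then $\Gamma_1$ is a real
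segment, on which $J_3=\overline{J_2}$. Thus $f(t)=(1-t)/2$ and $Nf(t_k)=(n-k)/2$. This
proves the first statement.

Complex conjugation preserves $\Lambda$ and $R_1$, and interchanges $R_2$ and $R_3$. Hence
$\overline{\omega_1}=\pm\omega_1$ and $\overline{\omega_2}=\pm\omega_3$. By \eqref{r},
\[
\overline{r_1(\overline B)}=\pm r_1(B),\qquad\overline{r_2(\overline B)}=\pm r_3(B),\qquad
\overline{\sigma(\overline B)}=1/\sigma(B).
\]
So $\overline{B_k}$ is also a solution of $\sigma=\eta$, and it corresponds to a point
$t=t_k+O(N^{-2})$. By uniqueness, $B_k$ is real. At $B_k$ the numbers $r_1^2$ and
$r_2^2=r_3^2=\overline{r_2}^{\,2}$ are therefore real, and so is $\rho^2$.

By Lemma~\ref{wkb}, the argument of $\rho^2$ at $B_k$ is $\pi(n-k+1)+o(1)$. For odd $n-k$ we deduce from this and
\eqref{disk} that $0<\rho^2<1$. Now \eqref{heron} gives
\[
w^2r_2^2=w^2r_3^2=\rho^2/4-1\in(-1,0).
\]
Thus $w\neq0$, and $|\lambda_2|=|\lambda_3|=1$ by \eqref{r}.
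\end{proof}

Let $S$ be the sum of the $\mu_j$ over those $j$ for which the two sides at $e_j$ are equal.
Applying Lemmas~\ref{scalene} and~\ref{isosceles} to the three arcs, we obtain
\[
\nu\geq n\Bigl(1-\frac S2-C\delta^{1/10}\Bigr)-o(n),\qquad
m_n(T)\geq n\Bigl(\frac S2-C\delta^{1/10}\Bigr)-o(n).
\]
The values $B_k$ counted in the second inequality are distinct, for the same reasons as at the end of Section~2.
Since $m_n(T)\leq n-\nu$ and $\delta$ is arbitrarily small, $m_n(T)/n\to S/2$. This is
Theorem~\ref{t2}.
\qed

\medskip
The first assertion of the Corollary follows from Theorem~\ref{t1} and the equilateral case of
Theorem~\ref{t2}. For the second, note that by Lemma~\ref{degree} a small change of the torus does not
decrease $m_n$. A generic torus near the hexagonal one therefore has $2n+1$ trivial and at least
$n-o(n)$ non-trivial critical points. Theorem~\ref{t1} gives the matching upper bound.

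\begin{remark}
If all zeros of $Q$ are simple and are non-degenerate zeros of $\phi$, the proof of
Lemma~\ref{degree} gives $m_n(T)=n-\nu$. For $n=1$ this is the alternative found in
\cite{BE}, where the negative zeros appear as attracting fixed points.
\end{remark}

\begin{remark}
Theorem~\ref{t1} shows that the bound of \cite{CL2} is attained for only finitely many $n$.
The argument does not identify these $n$, nor the exact value of $\max_Tm_n(T)$. No attempt
has been made to optimize the exponent $c$.
\end{remark}

\end{document}
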